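\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vM}{\check{M}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}

\title{Universality of perturbative 3-manifold invariants\\ by gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg and Thurston showed that the configuration space invariants of
rational homology 3-spheres are of finite type for Torelli surgery and for
algebraically split surgery, and that they are universal for integer homology
spheres. We give a short proof that treats both kinds of surgery together. We
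choose the propagators of the surgered manifolds independently and then put
them all in one gauge by integrating along paths to infinity. After this they
differ only as much as the linking numbers do, and the invariant is visibly a
polynomial on each cube of surgeries.
\end{abstract}

\section{Introduction}
\label{s:intro}

Our aim is to simplify the proof of the following theorem of Kuperberg and
Thurston \cite[Theorem~2]{KT}. It concerns Kontsevich's configuration space
invariant $I_n$ \cite{Kontsevich}, which takes values in the space $V_n$ of
connected Jacobi diagrams with $2n$ vertices.

\begin{theorem}
\label{th:main}
For every $n\ge1$, the invariant $I_n$ of decorated rational homology spheres
is of finite type of degree $n$, both for Torelli surgery and for algebraically
split surgery. In both senses it is universal for integer homology spheres.
\end{theorem}

The terms have the same meaning as in \cite{KT}. A \emph{decoration} is a
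framing or, more generally, a bundle bordism (Section~\ref{s:invariant}). The
generalization is needed because framings do not extend across $\pm1$ surgery
on a knot. Given $k$ disjoint surgeries on $M$ and $t\in\{0,1\}^k$, let $M_t$
be the result of performing those with $t_i=1$. The manifolds $M_t$ form a
\emph{cube}, and the $k$th \emph{finite difference} of an invariant $I$ on it is
\[
I^{(k)}=\sum_t(-1)^{t_1+\dots+t_k}I(M_t).
\]
Put $c=2$ for Torelli surgery and $c=3$ for algebraically split surgery. Then
$I$ is of \emph{finite type of degree $n$} if $I^{(k)}=0$ whenever $k>cn$.

Let $\cM_k$ be the span of the alternating sums of $k$-dimensional cubes of
integer homology spheres, and let $\cA_n\supseteq V_n$ be the space of all
Jacobi diagrams with $2n$ vertices. For each kind of surgery there is a
standard surjection
\[
\kappa:\cA_n\twoheadrightarrow\cM_{cn}/\cM_{cn+1},
\]
which we recall in Section~\ref{s:universal}. See \cite{Ohtsuki,GO} for $c=3$
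and \cite{GL,Habiro,GGP,AL} for $c=2$. \emph{Universality} is the statement
that the finite difference of order $cn$ does not depend on the decorations and
takes $\kappa(\Gamma)$ to $\Gamma$. For $I_n$ this refers to connected
diagrams. We will also prove the theorem, with all diagrams allowed, for the
degree $n$ part $Z_n$ of $\exp\sum_mI_m$.

The invariant is an integral of a product of copies of a 2-form, the
propagator. The difficulty in Theorem~\ref{th:main} is to choose propagators
for all $2^k$ manifolds so that they can be compared point by point. Our
observation is that this can be done by a formula. On a connected manifold with
an end, a compactly supported function is recovered from its derivative by
integrating from infinity. Applying this in both variables gives an operator on
2-forms that changes them by exact forms and kills exact forms. It therefore
makes cohomologous forms equal. If the paths of integration enter no surgery
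region unnecessarily, it does so on all overlaps of the cube at once
(Lemma~\ref{l:gauge}).

From the theory of $I_n$ we assume only that it is well defined. All of its
behavior under surgery is proved here.

\subsection{Related work and further directions}

Kuperberg and Thurston \cite[\S6.3]{KT} cut configuration spaces apart along
the surgery surfaces and extend cocycles over the parts in stages: for one
surgery, then for two by a general position argument, and then for more. They
evaluate the finite differences on two auxiliary spaces, a dismembered one for
links and a ``bubble wrap'' for Torelli surgery. Lescop
\cite{Lescop:splitting,Lescop:book} gave a detailed proof of the Torelli
formula and extended it to Lagrangian-preserving surgery. In that generality
her proof rests on a long simultaneous normalization of propagators. She
deduced the formula for algebraically split links from it by clasper calculus
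\cite{Lescop:surgery}. Here Lemma~\ref{l:gauge} takes the place of the staged
extension and of the normalization. No auxiliary configuration spaces or
clasper calculus are needed, and a single expansion gives both degree bounds.

The other ingredients are not new. Lemma~\ref{l:propagators} is a de Rham
version of the conclusions of \cite[\S6.3]{KT}. The correction term
$\beta\otimes\beta$, the count that gives $3n$, and the evaluation of leading
terms by triple products also come from \cite{KT}. Splitting the domain of
integration is Lescop's way of presenting the cancellations. The construction
of a single propagator from an angular form and a smooth correction follows
Bott and Cattaneo \cite{BC}. The gauge is an averaged form of the radial gauge
of physics, or of the maximal tree gauge on a lattice. To our knowledge it has
not been used for this purpose before.

The proof gives somewhat more than Theorem~\ref{th:main}. Link components need
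not be null-homologous, and they may have any non-zero slopes. In the Torelli
case the proof applies unchanged when rational homology handlebodies are
replaced by others with the same Lagrangians. This gives Lescop's splitting
formula for the decorated invariant. It would be interesting to know whether a
similar gauge shortens Watanabe's computations in higher dimensions
\cite{Watanabe}.

\section{Homological conventions}
\label{s:conventions}

Manifolds are smooth and oriented, coefficients are real, and cohomology is de
Rham cohomology. Forms are smooth up to the boundary. We write $\xi\otimes\xi'$
for the form $\xi(x)\wedge\xi'(y)$ on a product. A form on a space of pairs is
\emph{odd} if exchanging $x$ and $y$ negates it. For example, $\xi\otimes\xi$
is odd if $\xi$ is a 1-form.

Let $M$ be a rational homology 3-sphere with a marked point $\infty$, and let
$\vM=M\setminus\{\infty\}$. We identify a punctured neighborhood of $\infty$,
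the \emph{end}, with $\{x\in\R^3:|x|>1\}$, and we put $|x|=1$ on the rest of
$\vM$. We need two cases of the K\"unneth formula with compact supports.
\begin{itemize}
\item[(K1)] $H^3_c(\vM\times\vM)=0$, since $H^*_c(\vM)$ is concentrated in
degree 3.
\item[(K2)] Let $U\subseteq\vM$ be the complement of the interiors of finitely
many disjoint handlebodies. Then $H^0_c(U)=0$ and $H^1_c(U)=H^1(U)$, so
$H^2_c(U\times U)=H^1(U)^{\otimes2}$. Thus a closed, compactly supported 2-form
on $U\times U$ has a compactly supported primitive if its integral over every
product of two loops is zero.
\end{itemize}

\section{Jacobi diagrams}

A \emph{Jacobi diagram} is a trivalent graph with a cyclic order of the three
flags (half-edges) at each vertex. The diagrams with $2n$ vertices span
$\cA_n$, subject to the antisymmetry and IHX relations, and the connected ones
span $V_n$. Diagrams are multiplied by disjoint union. A diagram with a
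self-loop is zero by antisymmetry, and we exclude such diagrams.

Let $\cD_n$ be the set of partitions of $\{1,\dots,2n\}\times\{1,2,3\}$ into
pairs with distinct first coordinates. We regard $\Gamma\in\cD_n$ as a diagram
in which vertex $v$ has the flags $v1,v2,v3$, and we write $[\Gamma]$ for its
class in $\cA_n$. Each underlying graph occurs
$6^{2n}(2n)!/|\mathrm{Aut}\,\Gamma|$ times in $\cD_n$.

Let $\tau_1,\dots,\tau_{2n}$ be alternating trilinear forms on a vector space
$F$, and let $\lambda\in F\otimes F$ be symmetric. Place $\tau_v$ at vertex $v$
of $\Gamma$ and $\lambda$ on every edge, and contract to obtain a number
$\Gamma(\tau_1,\dots,\tau_{2n};\lambda)$. The sum
\[
\langle\tau_1,\dots,\tau_{2n}\rangle_\lambda
=6^{-2n}\sum_{\Gamma\in\cD_n}\Gamma(\tau_1,\dots,\tau_{2n};\lambda)\,[\Gamma]
\]
is symmetric and multilinear in the $\tau_v$. If
$\tau_v=z_{v1}\wedge z_{v2}\wedge z_{v3}$ with $z_{vj}\in F^*$, then the six
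terms of each $\tau_v$ contribute equally by antisymmetry, so
\begin{equation}
\label{e:wick}
\langle\tau_1,\dots,\tau_{2n}\rangle_\lambda
=\sum_{\Gamma\in\cD_n}[\Gamma]\prod_{\{a,b\}\in\Gamma}\lambda(z_a,z_b).
\end{equation}

\section{Definition of the invariant}
\label{s:invariant}

\subsection{Decorations and propagators}

The constant frame on the end extends $T\vM$ to a bundle $T'M$ over $M$. A
\emph{decoration} of $M$ is a compact 4-manifold $W$ with boundary $M$ and an
oriented 3-plane bundle $E$ over $W$ that extends $T'M$. A framing of $T'M$ is
the case in which $E$ is trivialized.

Choose a metric and a metric connection on $E$, both standard over the end. In
particular $\vM$ is now a Riemannian manifold. On the sphere bundle of $E$, let
$\psi$ be half the Euler form of the vertical tangent bundle with its induced
connection. This \emph{angular form} is closed, has integral 1 on each fiber,
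and is negated by the antipodal map. Over the end it is the round area form
$\nu$ on $S^2$ of total area 1.

Let $P(M)$ be the compact manifold with corners obtained from $M\times M$ by
the spherical blowup of $(\infty,\infty)$, and then of the closures of
$\infty\times\vM$, $\vM\times\infty$, and the diagonal of $\vM$. The last
blowup gives the \emph{diagonal face}, whose interior is the unit tangent
bundle of $\vM$. The others give the \emph{infinite faces}. Fix a smooth
function $\chi$ with values in $[0,1]$ that is 0 on $[1,2]$ and 1 on
$[3,\infty)$. For distinct points with $\max(|x|,|y|)>4$, let $G(x,y)\in S^2$
be the direction from $\chi(|x|)x$ to $\chi(|y|)y$, where $\chi(|x|)x$ means 0
off the end. The map $G$ extends smoothly to the infinite faces.

A \emph{propagator} is a closed, odd 2-form on $P(M)$ that restricts to $\psi$
on the diagonal face and to $G^*\nu$ on the infinite faces. If $J$ and $J'$ are
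disjoint knots in $\vM$, then
\begin{equation}
\label{e:gauss}
\int_{J\times J'}\alpha=\lk(J,J')
\end{equation}
for every closed 2-form $\alpha$ on $P(M)$ with integral 1 on the fibers of the
diagonal face. Indeed, if $J'$ bounds the chain $S$, then the blowup of
$J\times S$ is a homology from $J\times J'$ to $\lk(J,J')$ times a fiber.

\subsection{The integrals}

Direct the edges of $\Gamma\in\cD_n$ in any way. For an odd 2-form $\alpha$ put
\[
\alpha_\Gamma=\pm\bigwedge_{\text{edges }u\to v}\alpha(x_u,x_v).
\]
The sign is that of the permutation that sorts the flags lexicographically when
they are first listed edge by edge, tail before head. With this sign, if each
edge carries a product of two 1-forms, then $\int\alpha_\Gamma$ is the product
over the vertices of the integrals of the three 1-forms there, in their cyclic
order. For a propagator $\alpha$ define
\begin{equation}
\label{e:sum}
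S_n(\alpha)=\frac1{6^{2n}(2n)!}\sum_{\Gamma\in\cD_n}[\Gamma]
\int_{\vM^{2n}}\alpha_\Gamma,
\end{equation}
where we integrate over configurations of distinct points. Let
$S_n^{\mathrm{conn}}$ be the part of the sum with $\Gamma$ connected. Then
\begin{equation}
\label{e:def}
I_n(M)=S_n^{\mathrm{conn}}(\alpha)+\int_Wa_n(\psi).
\end{equation}
The second term caps off the face of the configuration space where all $2n$
points collide. The $V_n$-valued 4-form $a_n(\psi)$ is given by the same sum
over connected diagrams, with $\psi$ on the edges, integrated over
configurations in each fiber of $E$ modulo translation and dilation. It
vanishes for a framing with its trivial connection. Since integrals multiply
over the components of a diagram,
\begin{equation}
\label{e:exp}
\sum_{n\ge0}Z_n(M)=\Bigl(\sum_{n\ge0}S_n(\alpha)\Bigr)
\exp\Bigl(\sum_{n\ge1}\int_Wa_n(\psi)\Bigr).
\end{equation}

We use two facts from the construction of the invariant. First, any product of
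smooth forms on $P(M)$, pulled back to $\vM^{2n}$ along pairs of coordinates,
is absolutely integrable, because it extends to a compact configuration space.
Second, \eqref{e:def} depends only on the decorated manifold, so it may be
computed with any metric, connection, and propagator. See \cite{Kontsevich} and
\cite[\S5]{KT}; for framings, \cite{Lescop:construction} gives a detailed
account with differential forms.

\begin{remark}
In \cite{KT} the invariant is the pairing of the class of $\alpha^{\otimes3n}$,
relative to a degenerate locus, with a cycle made of configuration spaces and
their caps. Formula \eqref{e:def} is this pairing in de Rham cohomology,
divided by the number $2^{3n}(3n)!$ of ways to direct and order the edges. The
form $\alpha^{\otimes3n}$ is a relative cocycle because each part of the
degenerate locus confines some $m$ factors to a subset of $(S^2)^m$ of
codimension at least 3.
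\end{remark}

\section{Properties}

\subsection{Surgeries}

Let $H_1,\dots,H_k\subset\vM$ be disjoint handlebodies away from the end, and
let $X$ be the complement of their interiors in $\vM$. The $i$th surgery
replaces $H_i$ by a handlebody $H'_i$ with the same boundary. We call $H_i$ and
$H'_i$ \emph{fillings}. The fillings and $X$ are the \emph{pieces}. To each
surgery we attach a number $r_i$ and a closed 1-form $\beta_i$ on $X$.

\begin{description}
\item[Torelli surgery.] Here $H'_i$ is $H_i$ reglued by a diffeomorphism that
acts trivially on $H_1(\partial H_i)$, so the same 1-cycles on $\partial H_i$
bound in both fillings. Put $r_i=0$ and $\beta_i=0$.

\item[Algebraically split surgery.] Here $H_i$ is a tubular neighborhood of a
knot $K_i$ with meridian $m_i$, and $\lk(K_i,K_j)=0$ for $i\ne j$. The meridian
$m'_i$ of $H'_i$ is homologous in $H_i$ to some $q_iK_i$, and we assume that
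$p_i=\lk(m'_i,K_i)$ is not zero. Put $r_i=q_i/p_i$, which is 1 for $+1$
surgery. Let $\beta_i$ have the periods $\beta_i(J)=\lk(J,K_i)$. We choose it
to vanish near $\infty$ and near $\partial H_j$ for $j\ne i$, as we may since
its periods vanish there.
\end{description}

As in \cite[\S6.2]{KT}, each surgery comes with a cobordism $W_i$ from $H_i$ to
$H'_i$ relative to the boundary, and an extension of $E$ over $W_i$. These
exist because $\Omega_3(BSO(3))=0$. A framed surgery is the case in which the
trivialization of $E$ extends as well. The manifold $M_t$ is decorated by the
union $W_t$ of $W$ and the $W_i$ with $t_i=1$. We attach $W_i$ away from a
collar of $\partial H_i$ and extend the metric and connection over it once and
for all. Then $H_i$ and $H'_i$ have isometric collars with the same angular
form, and
\begin{equation}
\label{e:cap}
\int_{W_t}a_n(\psi)=\int_Wa_n(\psi)+\sum_it_i\int_{W_i}a_n(\psi).
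\end{equation}

\begin{lemma}
\label{l:linking}
Each $M_t$ is a rational homology sphere. The linking number in $M_t$ of
disjoint knots $J$ and $J'$ in the interior of $X$ is
\[
\lk_t(J,J')=\lk(J,J')-\sum_it_ir_i\,\beta_i(J)\beta_i(J').
\]
\end{lemma}

\begin{proof}
Intersect $X$ with a chain in $\vM$ bounded by $J$. This shows that $J$ is
homologous in $X$ to $\sum_ie_i$, where $e_i$ is a cycle on $\partial H_i$ that
bounds in $H_i$. Each $e_i$ is homologous in $X$ to a cycle $e'_i$ on
$\partial H_i$ that bounds in $H'_i$. In the Torelli case take $e'_i=e_i$. In
the split case $e_i$ is homologous to $\beta_i(J)m_i$. In particular, taking
$J=m'_i$, we see that $m'_i$ is homologous in $X$ to $p_im_i$. So take
$e'_i=\beta_i(J)m'_i/p_i$.

Let $e=\sum_i\bigl((1-t_i)e_i+t_ie'_i\bigr)$. Then $J-e$ bounds in $X$, and $e$
bounds in the fillings of $M_t$. Since knots in $X$ generate $H_1(M_t)$, this
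group is zero. Moreover
\[
\lk_t(J,J')=\lk_t(J-e,J')=\lk(J-e,J').
\]
Finally $\lk(e_i,J')=0$ and $\lk(e'_i,J')=r_i\beta_i(J)\beta_i(J')$.
\end{proof}

\subsection{Gauge fixing}

The \emph{overlap} $U_{st}$ of $\vM_s$ and $\vM_t$ is the union of $X$ and the
fillings that they have in common. A family of forms $\xi_t$ on the spaces
$\vM_t^2$, possibly undefined on the diagonal, is \emph{coherent} if
$\xi_s=\xi_t$ on $U_{st}^2$ for all $s$ and $t$.

\begin{lemma}
\label{l:gauge}
For each $t$, let $\sigma_t$ be a compactly supported 2-form on $\vM_t^2$.
Suppose that each difference $\sigma_s-\sigma_t$ has a compactly supported
primitive on $U_{st}^2$. Then there is a coherent family of compactly supported
2-forms $\sigma'_t$ with $d\sigma'_t=d\sigma_t$.
\end{lemma}

\begin{proof}
Cover the manifolds $\vM_t$ by the end and finitely many small coordinate
balls. Each ball either lies in the interior of one piece, or lies in the
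two-sided collar of some $\partial H_i$ and meets that surface in an equatorial
disk. Balls of the first kind are used whenever their piece is present, and
those of the second kind are used for all $t$. Choose one bump function for
each set $O$ of the cover, and divide by the sum to get a partition of unity
$\rho_O$ on each $\vM_t$.

For $x\in O$ we define a path $\gamma_O(x)$ from infinity to $x$. If $O$ is the
end, it is the radial ray. If $O$ is a ball, it is a fixed path to the center
of $O$, radial near infinity, followed by the straight segment to $x$. We
choose the fixed path in $X$ if the center is in $X$, and otherwise in the
union of $X$ and the filling that contains $O$. For a compactly supported
1-form $\xi$ put
\[
(h\xi)(x)=\sum_O\rho_O(x)\int_{\gamma_O(x)}\xi,
\]
and let $h$ be zero in other degrees. Then $h\xi$ is smooth and compactly
supported, and $h\,df=f$ for every compactly supported function $f$. If
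$x\in U_{st}$, then the weights and paths at $x$ are the same for $s$ and $t$,
and the paths stay in $U_{st}$. So $h$ is also defined on $U_{st}$, with the
same properties, and it commutes with restriction from $\vM_s$ and $\vM_t$.

On the square of any of these spaces, let $h_1$ and $h_2$ be $h$ acting in the
first and second variable, with the usual sign rule. Put
\[
g=(1-dh_1)(1-dh_2),\qquad \Pi_j=1-dh_j-h_jd.
\]
Since $h_j$ anticommutes with the derivative in the other variable, $\Pi_j$ is
the operator $1-dh-hd$ acting in the $j$th variable alone. It therefore
preserves bidegree and kills forms of degree 0 in that variable. Each of the
two components of a 1-form $\eta$ has degree 0 in one of the variables, so
$\Pi_1\Pi_2\eta=0$. Since $(1-dh_j)d=d\,\Pi_j$, we get
\[
g\,d\eta=d\,\Pi_1\Pi_2\eta=0
\]
for every compactly supported 1-form $\eta$.

Now let $\sigma'_t=g\sigma_t$. Clearly $d\sigma'_t=d\sigma_t$. On $U_{st}^2$ we
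have $\sigma_s-\sigma_t=d\eta$, and hence $\sigma'_s-\sigma'_t=g\,d\eta=0$.
\end{proof}

\begin{lemma}
\label{l:propagators}
The manifolds $M_t$ have propagators $\alpha_t$ such that
\[
\alpha_t=\alpha_0-\sum_it_ir_i\,\beta_i\otimes\beta_i
\qquad\text{on }X\times X,
\]
while on any other product of two pieces, $\alpha_t$ is the same for all $t$
for which both pieces are present.
\end{lemma}

\begin{proof}
We first write down the boundary values. Let $\varepsilon<1$ be less than the
widths of the collars and the injectivity radii of all $\vM_t$. Where
$0<\dist(x,y)<\varepsilon$, pull back $\psi$ by the initial direction of the
shortest geodesic from $x$ to $y$. Where $\max(|x|,|y|)>4$, take $G^*\nu$.
These two closed forms agree where both are defined. Multiply by the cutoff
\[
1-\bigl(1-\phi(7\dist(x,y)/\varepsilon)\bigr)\,\phi(|x|)\,\phi(|y|),
\]
where $\phi$ is smooth, equal to 1 on $[0,5]$, and equal to 0 on $[6,\infty)$.
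The result is a form $\theta_t$ on $P(M_t)$ with the boundary values of a
propagator, and $d\theta_t$ has compact support in the interior. The family
$\theta_t$ is coherent, because a geodesic shorter than $\varepsilon$ between
points of $U_{st}$ stays in the union of $U_{st}$ and the collars.

Extend $\beta_i$ by zero over $H_j$ and $H'_j$ for $j\ne i$. Extend it smoothly
in any way over $H'_i$, where it need not be closed. Put
\[
b_t=\sum_{i:\,t_i=1}r_i\,\beta_i\otimes\beta_i.
\]
By (K1) we can choose, separately for each $t$, a compactly supported form
$\sigma_t$ on $\vM_t^2$ such that $\theta_t-b_t+\sigma_t$ is closed.

The difference $b_s-b_t$ involves only those $\beta_i$ with $s_i\ne t_i$, and
these are closed on $U_{st}$. So $\sigma_s-\sigma_t$ is closed on $U_{st}^2$.
For disjoint knots $J$ and $J'$ in the interior of $X$, equation
\eqref{e:gauss} and Lemma~\ref{l:linking} give
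\[
\int_{J\times J'}\sigma_t
=\lk_t(J,J')+\int_{J\times J'}(b_t-\theta_t)
=\lk(J,J')-\int_{J\times J'}\theta_0,
\]
which does not depend on $t$. Any two loops in $U_{st}$ are homologous to such
knots. By (K2), Lemma~\ref{l:gauge} applies and gives a coherent family
$\sigma'_t$.

Let $\alpha_t$ be the odd part of the closed form $\theta_t-b_t+\sigma'_t$. A
smooth, compactly supported, odd form on $\vM_t^2$ restricts to zero on the
diagonal, and hence on every face of $P(M_t)$. The boundary values of
$\theta_t$ are already odd, so $\alpha_t$ is a propagator. Since $b_t$ is odd,
the family $\alpha_t+b_t$ is coherent. This gives the formula on $X\times X$.
On a product with a factor $H_i$ or $H'_i$, only the $i$th term of $b_t$ can be
non-zero, and $t_i$ is determined by that factor. This gives the rest.
\end{proof}

\subsection{The invariants are of finite type}

Compute $S_n(\alpha_t)$ with the propagators of Lemma~\ref{l:propagators}.
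Divide each integral in \eqref{e:sum} according to which piece contains each
vertex, and call such an assignment a \emph{placement}. No placement uses both
$H_i$ and $H'_i$. Give a vertex the weight $1$, $1-t_i$, or $t_i$ according to
whether it is placed in $X$, $H_i$, or $H'_i$. The product of the weights is 1
if the placement occurs in $M_t$ and 0 if it does not. So $S_n(\alpha_t)$ is a
weighted sum over a set of diagrams and placements that does not depend on $t$.

Suppose that a placement has $a$ vertices in fillings and $b$ edges with both
ends in $X$. Its weight is a polynomial in $t$ of degree $a$. By
Lemma~\ref{l:propagators}, its integral is constant in the Torelli case, and is
a polynomial of degree at most $b$ in the split case. Counting the flags at the
vertices in $X$ gives $2b\le3(2n-a)$. Thus the degree of its contribution is at
most
\begin{equation}
\label{e:degree}
a\le2n\quad\text{(Torelli)},\qquad\qquad
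a+b\le3n-\frac a2\quad\text{(algebraically split)}.
\end{equation}
Hence $S_n(\alpha_t)$ and $S^{\mathrm{conn}}_n(\alpha_t)$ are polynomials of
degree at most $cn$.

The terms \eqref{e:cap} have degree at most 1, and $c>1$. By \eqref{e:def} and
\eqref{e:exp}, $I_n(M_t)$ and $Z_n(M_t)$ therefore differ from
$S^{\mathrm{conn}}_n(\alpha_t)$ and $S_n(\alpha_t)$ by polynomials of degree
less than $cn$. The $k$th finite difference kills every monomial that omits one
of the $k$ variables. So $I_n^{(k)}=0$ and $Z_n^{(k)}=0$ for $k>cn$, which is
the first half of Theorem~\ref{th:main}.

If $k=cn$, then $Z_n^{(k)}$ is $(-1)^k$ times the coefficient of
$t_1\cdots t_k$ in $S_n(\alpha_t)$, and $I_n^{(k)}$ is its connected part. We
now read off this coefficient.

\subsubsection{Torelli surgery}

Let $k=2n$, and let $B_i$ be the closed 3-manifold $H'_i\cup-H_i$. By
Mayer--Vietoris, $H_1(B_i)=H_1(H_i)$. Put $F=\bigoplus_iH^1(B_i)$, and let
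$\tau_i$ be the triple cup product on the $i$th summand. For $i\ne j$, linking
in $M$ defines a class $\lambda_{ij}\in H^1(B_i)\otimes H^1(B_j)$. Let
$\lambda=\sum_{i\ne j}\lambda_{ij}$.

A placement contributes to $t_1\cdots t_{2n}$ only if it has exactly one vertex
in $H_i\cup H'_i$ for each $i$. That vertex counts positively in $H'_i$ and
negatively in $H_i$. So the coefficient is obtained by replacing $\vM^{2n}$ in
\eqref{e:sum} by the union of the products $B_{f(1)}\times\dots\times B_{f(2n)}$
over all permutations $f$.

The propagators are coherent, so for $i\ne j$ they form a closed, piecewise
smooth 2-form on $B_i\times B_j$. We claim that its class is $\lambda_{ij}$. By
\eqref{e:gauss} it has the right integrals over products of loops. Its integral
over $S\times\{y\}$, where $S$ is a 2-cycle in $B_i$ and $y\in\partial H_j$,
does not change as $y$ moves through $X\setminus\partial H_i$ to infinity.
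There it is zero, because $G$ is constant on $S\times\{y\}$. The same holds
with the factors exchanged, which proves the claim.

Each integral is now a cup product, equal to
$\Gamma(\tau_{f(1)},\dots,\tau_{f(2n)};\lambda)$. After summing over $\Gamma$,
the $(2n)!$ permutations contribute equally, and
\begin{equation}
\label{e:torelli}
Z_n^{(2n)}=\langle\tau_1,\dots,\tau_{2n}\rangle_\lambda.
\end{equation}

\subsubsection{Algebraically split surgery}

Let $k=3n$. Let $F$ be the span of the $\beta_i$, and put
\[
\mu(\beta_i,\beta_j,\beta_l)=\int_X\beta_i\wedge\beta_j\wedge\beta_l,
\qquad
\lambda(t)=\sum_it_ir_i\,\beta_i\otimes\beta_i.
\]
In an integer homology sphere we can take the $\beta_i$ to be dual to
transverse Seifert surfaces, each disjoint from the other components. Then
$\mu$ counts their triple points, so its values are the triple linking numbers.

By \eqref{e:degree}, a term of degree $3n$ has all of its vertices in $X$ and
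takes $-\lambda(t)$ from every edge. These terms add up to
$(-1)^{3n}\langle\mu,\dots,\mu\rangle_{\lambda(t)}/(2n)!$. Hence
\begin{equation}
\label{e:split}
Z_n^{(3n)}=\text{the coefficient of }t_1\cdots t_{3n}\text{ in }
\frac1{(2n)!}\langle\mu,\dots,\mu\rangle_{\lambda(t)}.
\end{equation}

\subsection{Universality}
\label{s:universal}

Neither \eqref{e:torelli} nor \eqref{e:split} involves the decorations. It
remains to evaluate them on $\kappa(\Gamma)$, where $\Gamma$ is a Jacobi
diagram with $2n$ vertices, embedded in $S^3$.

In the Torelli case, $\kappa(\Gamma)$ is the cube with one Borromean surgery,
or $Y$-surgery, at each vertex \cite{Matveev,GGP}. This is a Torelli surgery on
a genus 3 handlebody $H_v$. The handlebody has three leaves
$z_{v1},z_{v2},z_{v3}$, one for each flag, which form an integral basis of its
first homology. The manifold $B_v$ is 0-surgery on the Borromean rings, which
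is the 3-torus. So $\tau_v=z_{v1}\wedge z_{v2}\wedge z_{v3}$ when the leaves
are suitably oriented. Two leaves form a positive Hopf link if their flags form
an edge of $\Gamma$, and otherwise they are unlinked. (The opposite convention
for Hopf links multiplies $\kappa$ by $(-1)^n$.) Only the term $[\Gamma]$
survives in \eqref{e:wick}, so \eqref{e:torelli} gives
$Z_n^{(2n)}(\kappa(\Gamma))=[\Gamma]$.

In the split case, let $A$ be a set of vertices of $\Gamma$. Put Borromean
rings at each vertex in $A$ and a three-component unlink at each other vertex,
and band the components together along the edges. The result is an
algebraically split link $L_A$ with one component for each edge. Then
$\kappa(\Gamma)$ is the sum over $A$ of $(-1)^{|A|}$ times the cube of $+1$
surgeries on $L_A$; see \cite{GO} and \cite[\S5.1]{Le}.

For a flag $a$ on the $i$th edge, let $z_a\in F^*$ be the coordinate dual to
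$\beta_i$, and put $\tau_v=z_{v1}\wedge z_{v2}\wedge z_{v3}$. Each copy of the
Borromean rings adds 1 to the triple linking number of its three components, so
$L_A$ has $\mu=\mu_A=\sum_{v\in A}\tau_v$. By polarization,
\[
\sum_A\frac{(-1)^{|A|}}{(2n)!}\langle\mu_A,\dots,\mu_A\rangle_{\lambda(t)}
=\langle\tau_1,\dots,\tau_{2n}\rangle_{\lambda(t)}.
\]
The tensor $\lambda(t)$ pairs $z_a$ with $z_b$ only if $a$ and $b$ lie on the
same edge, so by \eqref{e:wick} the right side is $t_1\cdots t_{3n}[\Gamma]$.
Now \eqref{e:split} gives $Z_n^{(3n)}(\kappa(\Gamma))=[\Gamma]$.

In both cases we take connected parts. We find that
$I_n^{(cn)}(\kappa(\Gamma))$ is $[\Gamma]$ if $\Gamma$ is connected and is zero
otherwise. This completes the proof of Theorem~\ref{th:main}. \qed

\begin{remark}
A separate result \cite[Theorem~3]{KT}, which we have not used, provides a
correction $\delta_n$ such that $I_n-\delta_n$ is independent of the
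decoration. The correction is affine on cubes, so it can be absorbed into
\eqref{e:cap}. As in \cite{KT}, it follows that the corrected invariant is
universal too, and hence that $\kappa$ is an isomorphism.
\end{remark}

\end{document}
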